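\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title[Subgroups close to many conjugates]{Subgroups close to many of their conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Fb}{\mathbb{F}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\grp}[1]{\langle #1 \rangle}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\begin{abstract}
For a subgroup $H$ of a finite group $G$, let $S_n$ be the set of $g\in G$ with $|H:H\cap gHg^{-1}|\leq n$. We prove that if $S_n$ has density $2^{-k}$, then it contains a subgroup of density $2^{-k-O_n(1+\sqrt{k})}$, namely the normalizer of a subgroup $N$ with $|H:H\cap N|\,|N:H\cap N|\leq n$. The term $\sqrt{k}$ is optimal. This is a density version of the theorem of Schlichting and Bergman--Lenstra. We also obtain a structure theorem, with quasi-polynomial bounds, for transitive groups whose rank is proportional to their degree.
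\end{abstract}
\maketitle

\section{Introduction}
The \textbf{distance} between subgroups $X$ and $Y$ of a group $A$ is
\[
d(X,Y):=\log\big(|X:X\cap Y|\,|Y:X\cap Y|\big);
\]
all logarithms are to base $2$. Let a group $G$ act on $A$ by automorphisms. We write $gX$ for the image of $X$ under $g\in G$ and $G_X$ for the stabilizer of $X$. Given $H\leq A$ and an integer $n\geq 2$, put
\[
S_n:=\{g\in G\mid |H:H\cap gH|\leq n\}.
\]
The basic case is that of $G$ acting on itself by conjugation. Here $G_X$ is the normalizer of $X$, and $S_n$ records the suborbits of length at most $n$ for the action of $G$ on $G/H$.

A theorem of G. Schlichting \cite{S80}, found independently by G. Bergman and H. Lenstra \cite{BL89}, says that if $S_n=G$, then $H$ is at bounded distance from a $G$-invariant subgroup. F. Wagner \cite{Wa98} extends it to other structures, and bounds for subspaces and modular lattices are given in \cite{KP21,PR26}.

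The \textit{density problem} is to describe $H$ when $S_n$ is only known to occupy a proportion $\varepsilon$ of a finite group $G$. We have not seen it stated in this generality, but its special cases are well studied. For the diagonal subgroup of a direct square, it concerns groups with many small conjugacy classes, the subject of P. M. Neumann's theorem on commuting probability \cite{N89}. For a space of matrices acting by shears, it concerns spaces with many matrices of small rank, as in the comparison of analytic rank with slice rank \cite{AKZ21,CM22}. P. Spiga \cite{Sp24} treats the conjugation action for $n=2$ and $\varepsilon\geq 5/6$. In general, $S_n$ generates a subgroup in $O(1/\varepsilon)$ steps, and one can apply the Schlichting--Bergman--Lenstra theorem to that subgroup. This replaces $n$ by $n^{O(1/\varepsilon)}$.

We solve the density problem with no loss in $n$ and with the optimal dependence on $\varepsilon$.

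\begin{thm}\label{thm:main}
Let a finite group $G$ act by automorphisms on a group $A$, let $H\leq A$, and let $S\subseteq S_n$ have size $2^{-k}|G|$. There are then subgroups $X,Y\leq A$ with $d(H,X)+d(H,Y)\leq 2\log n$ such that $gY=X$ for at least $2^{-E}|S|$ elements $g\in S$. For an absolute constant $c$, one may take any of the following:
\begin{enumerate}[(a)]
\item $E=c\,(n^5\sqrt{k}+n^{10})$;
\item $E=c\,(k^{4/5}\log n+\log^5 n)$;
\item $E=c\,(\sqrt{k}\,\log n+\log^2 n)$, provided $A$ is abelian.
\end{enumerate}
\end{thm}

Only (b) depends on the classification of finite simple groups. The coset $\{g\in G\mid gY=X\}$ lies entirely inside $S_n$, so taking $S=S_n$ gives the following.

\begin{cor}\label{cor:subgroup}
If $|S_n|=2^{-k}|G|$, then there is $N\leq A$ such that $d(H,N)\leq \log n$, $G_N\subseteq S_n$, and $|G:G_N|\leq 2^{k+E}$.
\end{cor}

For fixed $n$, the index of $G_N$ is thus $\varepsilon^{-1-o(1)}$. Examples~\ref{ex:matrices} and \ref{ex:distance} show that neither the term $\sqrt{k}\log n$ nor the bound on $d(H,N)$ can be improved. The corollary may be compared with the stable regularity lemma for groups \cite{CPT20,C21}, which approximates a set by cosets up to a small error; our containment is exact.

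\begin{cor}\label{cor:perm}
Let $G$ be a finite transitive permutation group of degree $D$ with point stabilizer $H$.
\begin{enumerate}[(i)]
\item The set of points in suborbits of length at most $n$ is a union of at most $2^{O_n(\sqrt{\log D})}$ sets, each of which is an orbit of the normalizer of some $X\leq G$ with $d(H,X)\leq 2\log n$.
\item If $G$ has at least $\varepsilon D$ suborbits, then there is $N\leq G$ with
\[
|H:H\cap N|\,|N:H\cap N|\leq \lceil 2/\varepsilon\rceil\quad\text{and}\quad |G:N_G(N)|\leq 2^{O(\log^5(2/\varepsilon))}.
\]
\end{enumerate}
\end{cor}

One would like the last index to be polynomial in $1/\varepsilon$. We do not prove this, even for abelian $A$, and we leave it open.

The proof follows a random walk on the images of $H$. Either many steps of the walk pass through a common subgroup, and then the steps can be shortened, or the endpoint of the walk nearly determines its whole trajectory. The dichotomy is in the spirit of proofs of the sunflower lemma \cite{ER60,ALWZ21}. The two ways of shortening a step are analogues of the two halves of G. Willis' tidying procedure \cite{Wi94}, particularly in the graph-theoretic form due to R. M\"oller \cite{M02}.

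\section{Preliminaries}
Implied constants are absolute unless marked by a subscript. The normal core of $Y$ in $X$ is written $\core_X(Y)$.

\subsection{Distance between subgroups}
For any three subgroups of $A$, we have $|X:X\cap Z|\leq |X:X\cap Y|\,|Y:Y\cap Z|$. The function $d$ therefore satisfies the triangle inequality. It is invariant under automorphisms of $A$, and distinct subgroups are at distance at least $1$.

\begin{defn}
Let $N,F\leq A$ be at finite distance. A subgroup $M$ \textbf{lies between} $N$ and $F$ if $d(N,M)+d(M,F)=d(N,F)$.
\end{defn}

There are two constructions of such subgroups. For the second, let $A$ act on $A/N$ by left multiplication, and write $o$ for the trivial coset.

\begin{lem}\label{lem:between}
Let $N,F\leq A$ be at finite distance.
\begin{enumerate}[(i)]
\item Any $M$ with $N\cap F\leq M\leq N$ lies between $N$ and $F$.
\item Let $\Gamma$ be an $A$-invariant graph on $A/N$, and let $Z$ be the component of $o$ in the subgraph induced on the orbit $Fo$. The setwise stabilizer $M$ of $Z$ in $A$ lies between $N$ and $F$, and $|M:M\cap N|=|Z|$.
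\end{enumerate}
\end{lem}
\begin{proof}
Claim (i) holds because $M\cap F=N\cap F$.

For (ii), the group $F$ permutes the components of the graph induced on $Fo$, so every $f\in F$ with $fo\in Z$ belongs to $M$. Hence $F\cap N\leq M$, and $F\cap M$ is transitive on $Z$. The orbit-stabilizer theorem gives
\[
|M:M\cap N|=|Z|=|F\cap M:F\cap N|.
\]
Set $a:=|N:N\cap F|$, $b:=|F:N\cap F|$, and $e:=|N:N\cap M|$. Then $|F:F\cap M|=b/|Z|$ and $|M:F\cap M|=|M\cap N:F\cap N|=a/e$. It follows that $d(N,M)=\log(e|Z|)$ and $d(M,F)=\log(ab)-\log(e|Z|)$.
\end{proof}

\subsection{Counting subgroups}
The groups in the next lemma may be infinite.

\begin{lem}\label{lem:count}
Let $m,\tau\geq 2$ be integers and let $D\leq X$ have index at most $\tau$. Among the subgroups $Y$ with $D\leq Y\leq X$,
\begin{enumerate}[(i)]
\item at most $\tau^{\log m}$ satisfy $|Y:D|\leq m$, so there are at most $\tau^{\log\tau}$ in total;
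\item at most $\tau^{m^4}$ satisfy $|X:Y|\leq m$;
\item at most $\tau^{\log m}$ satisfy $|X:Y|\leq m$, provided $X$ is abelian.
\end{enumerate}
\end{lem}
\begin{proof}
A subgroup as in (i) is generated by $D$ together with $\lfloor\log m\rfloor$ cosets of $D$. Claim (iii) follows from (i) by duality in the finite abelian group $X/D$.

For (ii), the intersection of all the subgroups in question is already the intersection of some $s\leq\log\tau$ of them. Its core $K$ is contained in each $Y$, and $X/K$ embeds in $\sym(m)^s$. Since $m!\leq 2^{m^2}$, the group $X/K$ is generated by $m^2s$ elements, and it has at most $2^{m^4s}$ homomorphisms to $\sym(m)$. Each $Y/K$ is the stabilizer of the point $1$ under one of these.
\end{proof}

Part (b) of Theorem~\ref{thm:main} uses two consequences of the classification.

\begin{thm}[Holt--Roney-Dougal, \cite{HR13}]\label{thm:HR}
A subnormal subgroup of a primitive permutation group of degree $j$ is generated by at most $1+\log j$ elements.
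\end{thm}

\begin{thm}[Lubotzky, \cite{L02}]\label{thm:L}
There is a constant $c_0$ such that a finite group with $e$ generators and chief length $r$ has at most $r^2j^{e+c_0}$ maximal subgroups of index $j$.
\end{thm}

\subsection{Entropy}
We write $\Ent(\xi)$ for the Shannon entropy of a random variable $\xi$ with finitely many values, and we use the chain rule and monotonicity under conditioning freely; see \cite{CT06}. Some value of $\xi$ has probability at least $2^{-\Ent(\xi)}$.

We also need Fano's inequality for lists. Suppose that $\xi$ takes at most $2^h$ values and that, outside an event of probability at most $\gamma$, it lies in a set of size at most $2^w$ determined by a second variable $\eta$. Conditioning on the indicator of that event gives
\begin{equation}\label{eq:fano}
\Ent(\xi\mid\eta)\leq 1+w+\gamma h.
\end{equation}

\section{Nearby conjugates}
From now on $G$ is finite. We begin with the easy converse to Theorem~\ref{thm:main}.

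\begin{prop}\label{prop:converse}
We have $S_n=\{g\in G\mid d(H,gH)\leq 2\log n\}$. Consequently, if $d(H,X)+d(H,Y)\leq 2\log n$, then $\{g\in G\mid gY=X\}\subseteq S_n$.
\end{prop}
\begin{proof}
Assume $|H:H\cap gH|$ is finite. As $g$ has finite order, $H_0:=\bigcap_i g^iH$ is a $g$-invariant subgroup of finite index in $H$. Thus $|H:H_0|=|gH:H_0|$, and so $|H:H\cap gH|=|gH:H\cap gH|$. This proves the first claim. If $gY=X$, then
\[
d(H,gH)\leq d(H,X)+d(gY,gH)=d(H,X)+d(H,Y),
\]
which proves the second.
\end{proof}

The next result is needed only for part (b). It says that the subgroups of small index which are intransitive on a given small coset space lie in few maximal subgroups.

\begin{prop}\label{prop:intransitive}
Let $\tau\geq 2$ be an integer and let $D\leq X$ have index at most $\tau$. There is a family of $2^{O(\log^4\tau)}$ maximal subgroups of $X$ such that every $Y\leq X$ with $|X:Y|\leq\tau$ and $YD\neq X$ is contained in a member of the family.
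\end{prop}
\begin{proof}
Call a finite group \textit{small} if it has order at most $(\tau^2)!$ and is generated by at most $(1+\log\tau)^2$ elements. A small group has chief length at most $\tau^4$, so by Theorem~\ref{thm:L} it has at most $Q=2^{O(\log^3\tau)}$ maximal subgroups of index at most $\tau$. Keeping $\tau$ fixed, we construct a family of size at most $(2Q)^{\log|X:D|}$ by induction on $|X:D|$. The empty family serves when $D=X$.

Let $X_0$ be a maximal subgroup of $X$ containing $D$, and let $\mathcal{L}_0$ be the family given by induction for $D\leq X_0$. Define $\mathcal{L}$ to consist of the maximal subgroups of $X$ of index at most $\tau$ which contain $\core_X(X_1)$ for some $X_1\in\mathcal{L}_0\cup\{X_0\}$ with $X/\core_X(X_1)$ small. Then
\[
|\mathcal{L}|\leq Q(1+|\mathcal{L}_0|)\leq(2Q)^{\log|X:D|}.
\]

Take $Y$ as in the statement. It suffices to find $X_1\in\mathcal{L}_0\cup\{X_0\}$ such that $Y$ is intransitive on $X/X_1$ and $X/\core_X(X_1)$ is small. If $YX_0\neq X$, then $X_1:=X_0$ has these properties by Theorem~\ref{thm:HR}. Suppose then that $YX_0=X$. Since $YD\neq X$, we have $(Y\cap X_0)D\neq X_0$. Hence $Y\cap X_0$ is contained in some $X_1\in\mathcal{L}_0$, and $2\leq |X_0:X_1|\leq\tau$.

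Let $\ol{X}$ and $\ol{Y}$ be the groups induced by $X$ and $Y$ on $X/X_1$, a set of size at most $\tau^2$. The fibers of $X/X_1\rightarrow X/X_0$ form a system of blocks. The action on the set of blocks is primitive, as is the action of a block stabilizer on its block, and both have degree at most $\tau$. The group $Y$ is transitive on the blocks, and $Y\cap X_0$ fixes the trivial coset. The $Y$-orbit $\Sigma$ of that coset therefore meets every block exactly once. In particular, $Y$ is intransitive.

It remains to bound the number of generators of $\ol{X}$. Let $K$ be the kernel of its action on the set of blocks. By Theorem~\ref{thm:HR}, the group $\ol{X}/K$ needs at most $1+\log\tau$ generators, so we may assume $K\neq\{1\}$. Then $K$ acts non-trivially on every block, and hence transitively on every block. The subgroup $K\cap\ol{Y}$ has index at most $\tau$ in $K$ and fixes $\Sigma$ pointwise. The pointwise stabilizer of $\Sigma$ in $K$ is thus the stabilizer of some $s\leq\log\tau$ points of $\Sigma$, lying in blocks $B_1,\dots,B_s$.

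Write $K_i$ for the kernel of the action of $K$ on $B_1\cup\dots\cup B_i$, with $K_0=K$. The group $K_s$ is normal in $K$ and fixes a point in every $K$-orbit, so it is trivial. Each $K_{i-1}/K_i$ is isomorphic to a subnormal subgroup of the primitive group induced on $B_i$ by its stabilizer. Theorem~\ref{thm:HR} now shows that $\ol{X}$ is generated by at most $(s+1)(1+\log\tau)\leq(1+\log\tau)^2$ elements.
\end{proof}

\begin{defn}
A pair $(P,F)$ of subgroups of $A$ \textbf{spans} $N\leq A$ if $P\cap F\leq N$ and $N=\grp{N\cap P,N\cap F}$.
\end{defn}

A given pair spans few subgroups. On the other hand, for fixed $N$ and $P$, a failure to span has one of few causes.

\begin{prop}\label{prop:span}
Let $\tau\geq m\geq 2$ be integers. The following hold for suitable $u$ and $w$:
\begin{enumerate}[(1)]
\item If $d(P,F)\leq\log\tau$, then $(P,F)$ spans at most $2^w$ subgroups $N$ with $d(N,F)\leq\log m$.
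\item If $d(P,N)\leq\log\tau$, then there is a set $\mathcal{M}$ of at most $2^u$ subgroups, all different from $N$, with the following property. Whenever $d(N,F)\leq\log m$ and $(P,F)$ does not span $N$, some member of $\mathcal{M}$ lies between $N$ and $F$.
\end{enumerate}
One may take
\begin{enumerate}[(a)]
\item $u=w=3m^4\log\tau$;
\item $u=O(\log^4\tau)$ and $w=2\log^2\tau$;
\item $u=2\log\tau$ and $w=2\log m\log\tau$, provided $A$ is abelian.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), the group $N$ is determined by $N\cap P$ and $N\cap F$, both of which contain $P\cap F$. We have $|N\cap P:P\cap F|\leq|N:N\cap F|\leq m$ and $|F:N\cap F|\leq m$. Lemma~\ref{lem:count} leaves at most $\tau^{\log m}$ choices for $N\cap P$. In the three cases, it leaves at most $\tau^{m^4}$, $\tau^{\log\tau}$, and $\tau^{\log m}$ choices for $N\cap F$, respectively.

For (2), we assign to each $F$ in question a subgroup $M\neq N$ between $N$ and $F$, and we count the possibilities for $M$.

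Suppose first that $L:=\grp{N\cap P,N\cap F}$ is a proper subgroup of $N$. In cases (a) and (b), take $M:=L$. By Lemma~\ref{lem:count}, there are at most $\tau^{m^4}$ and $\tau^{\log\tau}$ possibilities, respectively. In case (c), take for $M$ a maximal subgroup of $N$ containing $L$; the abelian group $N/(N\cap P)$ has at most $\tau$ maximal subgroups. In all cases, Lemma~\ref{lem:between}(i) shows that $M$ lies between $N$ and $F$.

Otherwise there is $x\in(P\cap F)\setminus N$. The point $y:=xo$ of $A/N$ belongs to $Po$, so it takes at most $\tau$ values. Let $\Gamma_y$ be the graph on $A/N$ with edges $\{ao,ay\}$ for $a\in A$. The neighbors of $o$ form the $N$-orbits $Nxo$ and $Nx^{-1}o$, which depend only on $y$. Conjugation by $x$ fixes $P$, so
\[
d(N,x^{\pm1}Nx^{\mp1})\leq 2d(N,P)\leq 2\log\tau,
\]
and each of these orbits has size at most $\tau^2$. Let $Z$ be the component of $o$ in the subgraph of $\Gamma_y$ induced on $Fo$. Since $x\in F$, we have $y\in Z$, and so $2\leq|Z|\leq m$. By Lemma~\ref{lem:between}(ii), the setwise stabilizer $M_Z$ of $Z$ differs from $N$ and lies between $N$ and $F$.

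In case (a), take $M:=M_Z$. The set $Z$ is the range of a walk of length $2m$ in $\Gamma_y$ which starts at $o$ and may pause. For each $y$, there are thus at most $(2\tau^2+1)^{2m}\leq\tau^{8m}$ possibilities. Altogether $|\mathcal{M}|\leq\tau^{m^4}+\tau^{8m+1}\leq\tau^{3m^4}$.

In cases (b) and (c), suppose $N\cap F$ is transitive on both $Nxo$ and $Nx^{-1}o$. Both orbits meet $Fo$, so both are contained in $Fo$. As $F$ acts by automorphisms of $\Gamma_y$, it follows that $Fo$ is a union of components of $\Gamma_y$. Then $Z$ is the component of $o$ in $\Gamma_y$, and $M:=M_Z$ is determined by $y$. When $A$ is abelian, the two orbits are singletons, so this always applies and $|\mathcal{M}|\leq 2\tau\leq\tau^2$.

Finally, suppose in case (b) that $N\cap F$ is intransitive on one of the two orbits. Apply Proposition~\ref{prop:intransitive} to a point stabilizer of $N$ on that orbit, with $\tau^2$ in place of $\tau$. This puts $N\cap F$ in a maximal subgroup $M$ of $N$ drawn from a family of size $2^{O(\log^4\tau)}$ which depends only on the orbit. By Lemma~\ref{lem:between}(i), the group $M$ lies between $N$ and $F$. Summing over $y$ and the two orbits gives $|\mathcal{M}|\leq 2^{O(\log^4\tau)}$.
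\end{proof}

We can now prove the main estimate.

\begin{thm}\label{thm:walk}
Let $S\subseteq S_n$ have size $2^{-k}|G|$ and let $t\geq 8$ be an even integer. Put $m:=n^2$ and $\tau:=m^t$, let $u$ and $w$ be as in Proposition~\ref{prop:span}, and put $\ell:=(u+\log t)\log m$. The conclusion of Theorem~\ref{thm:main} then holds with
\[
E=8k/t+2\ell+4(1+w).
\]
\end{thm}
\begin{proof}
A \textit{state} is a tuple $(X,Y,R,T)$, where $X,Y\leq A$, $R$ is a real number, and $T$ is a non-empty subset of $S$, such that
\[
d(H,X)+d(H,Y)+R\leq\log m\quad\text{and}\quad d(X,gY)\leq R\ \text{ for all }g\in T.
\]
In particular, $0\leq R\leq\log m$. By Proposition~\ref{prop:converse}, the tuple $(H,H,\log m,S)$ is a state. A \textit{shortening} of $(X,Y,R,T)$ is a state $(X',Y',R',T')$ with $R'\leq R-1$ and $|T'|\geq|T|/(t2^u)$. At most $\log m$ shortenings can be made in succession. We thus reach a state $(X,Y,R,T)$ which has no shortening and satisfies $|T|\geq 2^{-\ell}|S|$.

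Let $s,s_1,\dots,s_t$ be independent uniformly random elements of $T$. Put $g_0:=1$, and put $g_{i+1}:=g_is_{i+1}$ for even $i$ and $g_{i+1}:=g_is_{i+1}^{-1}$ for odd $i$. Define
\[
N_i:=\begin{cases} g_iX &\text{if $i$ is even,}\\ g_iY&\text{if $i$ is odd.}\end{cases}
\]
Then $N_0=X$, and consecutive terms are at distance at most $R\leq\log m$. Any two terms are therefore at distance at most $\log\tau$.

We claim that for $0<i<t$, the pair $(X,N_{i+1})$ spans $N_i$ with probability at least $1-1/t$. Suppose not, and fix a value of $g_i$ for which the conditional probability of failure exceeds $1/t$. Put $P:=g_i^{-1}X$.

If $i$ is even, then $d(P,X)\leq\log\tau$, and $(P,gY)$ fails to span $X$ for more than $|T|/t$ elements $g\in T$. By Proposition~\ref{prop:span}(2), a single subgroup $M\neq X$ lies between $X$ and $gY$ for all $g$ in a set $T'\subseteq T$ of size at least $|T|/(t2^u)$. For these $g$, we have $d(M,gY)\leq R-d(X,M)$. Since $d(H,M)\leq d(H,X)+d(X,M)$ and $d(X,M)\geq1$, the tuple $(M,Y,R-d(X,M),T')$ is a shortening. If $i$ is odd, the same argument produces $M\neq Y$ between $Y$ and $g^{-1}X$ for all $g$ in such a set $T'$. Then $d(X,gM)\leq R-d(Y,M)$ for $g\in T'$, and $(X,M,R-d(Y,M),T')$ is a shortening. Both cases are impossible, which proves the claim.

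Now set
\[
v:=\max\{\Ent(sY),\Ent(s^{-1}X)\}\quad\text{and}\quad h:=v+k+\ell.
\]
The subgroup $sY$ determines the coset $sG_Y$, so $\log|T|\leq v+\log|G_Y|$. As $|T|\geq 2^{-k-\ell}|G|$, the $G$-orbit of $Y$ has size at most $2^h$. The same holds for $X$. Each $N_i$ thus takes at most $2^h$ values. The claim, Proposition~\ref{prop:span}(1), and \eqref{eq:fano} give $\Ent(N_i\mid N_{i+1})\leq 1+w+h/t$ for $0<i<t$. Reading the walk backwards, we obtain
\[
\Ent(N_1,\dots,N_t)\leq\Ent(N_t)+\sum_{i=1}^{t-1}\Ent(N_i\mid N_{i+1})\leq 2h+t(1+w).
\]
Reading it forwards, we obtain
\begin{align*}
\Ent(N_1,\dots,N_t)&\geq\sum_{i=0}^{t-1}\Ent(N_{i+1}\mid s_1,\dots,s_i)\\
&=\frac{t}{2}\big(\Ent(sY)+\Ent(s^{-1}X)\big)\geq\frac{tv}{2}.
\end{align*}
Hence $v\leq 4(v+k+\ell)/t+2(1+w)$. Since $t\geq 8$, this implies
\[
v\leq 8k/t+\ell+4(1+w).
\]

Some subgroup $X'$ equals $gY$ for at least $2^{-v}|T|\geq 2^{-E}|S|$ elements $g\in T$. It satisfies $d(X,X')\leq R$, so $d(H,X')+d(H,Y)\leq\log m=2\log n$. The subgroups $X'$ and $Y$ are as required.
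\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Insert the three choices of $u$ and $w$ into Theorem~\ref{thm:walk}, noting that $\log\tau=2t\log n$. We may take $E$ to be $8k/t$ plus, respectively,
\[
O(tn^{10}),\qquad O(t^4\log^5n),\qquad O(t\log^2n).
\]
Now choose for $t$ the least even integer exceeding $8+\sqrt{k}/n^5$ in case (a), $8+k^{1/5}/\log n$ in case (b), and $8+\sqrt{k}/\log n$ in case (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:subgroup}]
Apply Theorem~\ref{thm:main} to $S=S_n$. The set $\{g\mid gY=X\}$ is a coset of both $G_X$ and $G_Y$, so these groups have index at most $2^{k+E}$. Let $N$ be whichever of $X$ and $Y$ is nearer to $H$. Then $d(H,N)\leq\log n$, and $G_N\subseteq S_n$ by Proposition~\ref{prop:converse}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:perm}]
Let $G$ act on itself by conjugation, and let $\alpha$ be the point with stabilizer $H$. The suborbit of $g\alpha$ has length $|H:H\cap gHg^{-1}|$, so the set in (i) is $S_n\alpha$.

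Take a non-empty $W\subseteq S_n\alpha$ and apply Theorem~\ref{thm:main}(a) to $S:=\{g\mid g\alpha\in W\}$, for which $k\leq\log D$. We obtain a coset $N_G(X)g\subseteq S_n$ which contains a proportion at least $\beta=2^{-O_n(1+\sqrt{\log D})}$ of $S$. The orbit $N_G(X)g\alpha$ then lies in $S_n\alpha$ and contains at least $\beta|W|$ points of $W$. Start with $W=S_n\alpha$ and remove such orbits repeatedly. The set is exhausted after at most $1+\beta^{-1}\log D$ steps, proving (i).

For (ii), put $n:=\lceil2/\varepsilon\rceil$. At most $\varepsilon D/2$ suborbits are longer than $n$, so $|S_n|\geq\varepsilon|G|/2$. Now apply Corollary~\ref{cor:subgroup} with the bound (b).
\end{proof}

The first example below shows that the error term has the right order. The second shows that the distance to $H$ cannot be reduced. Both may be realized by conjugation in $A\rtimes G$.

\begin{ex}\label{ex:matrices}
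Fix $r\geq1$, put $n:=2^r$, and let $a>r$. The additive group $G$ of $a\times a$ matrices over $\Fb_2$ acts on $A:=\Fb_2^a\oplus\Fb_2^a$ by $g(x,y):=(x,y+gx)$. For $H:=\Fb_2^a\oplus 0$, the set $S_n$ consists of the matrices of rank at most $r$. There are at least $2^{r(a-r)}$ subspaces of dimension $r$ in $\Fb_2^a$, and at least $2^{ra-2}$ surjections of $\Fb_2^a$ onto each. Thus
\[
2^{ra+r(a-r)-2}\leq|S_n|\leq 2^{2ra}.
\]
Writing $|S_n|=2^{-k}|G|$, we have $\sqrt{k}\leq a-r+1$, and $k\rightarrow\infty$ as $a\rightarrow\infty$.

By a theorem of R. Meshulam \cite{Me85}, a linear space of $a\times a$ matrices of rank at most $r$ over any field has dimension at most $ra$. Every subgroup contained in $S_n$ therefore has index at least $2^{k+(\sqrt{k}-1)\log n-2}$ in $G$.
\end{ex}

\begin{ex}\label{ex:distance}
Let $G:=\sym(a)$ permute the coordinates of $A:=(\mathbb{Z}/n\mathbb{Z})^a$, and let $H$ be the first factor. Then $S_n=G$, so $k=0$. If $d(H,N)<\log n$, then each $g\in G_N$ satisfies $d(H,gH)<2\log n$ and hence fixes the first coordinate. We conclude that $|G:G_N|\geq a$, which is not bounded in terms of $n$ and $k$.
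\end{ex}

We close by returning to the setting of Neumann's theorem. If subgroups $B$ and $C$ of a group $G$ satisfy $|G:B|\,|[B,C]|\leq n$, then every element of $C$ has at most $n$ conjugates. A single such pair accounts for the number of elements with at most $n$ conjugates, up to the factor $2^E$.

\begin{prop}
Let $G$ be a finite group in which exactly $2^{-k}|G|$ elements have at most $n$ conjugates. There are $B,C\leq G$ with $|G:B|\,|[B,C]|\leq n$ and $|G:C|\leq 2^{k+E}$, where $E$ is as in part \textup{(a)} or \textup{(b)} of Theorem~\ref{thm:main}.
\end{prop}
\begin{proof}
Let $G$ act on $A:=G\times G$ by conjugating the second coordinate, and let $H$ be the diagonal. Then $|H:H\cap gH|$ is the number of conjugates of $g$. Take $N$ from Corollary~\ref{cor:subgroup} and put
\[
C:=G_N,\qquad B:=\{b\mid(b,b)\in N\},\qquad L:=\{x\mid(1,x)\in N\}.
\]
We have $|G:B|=|H:H\cap N|$. Since $\{1\}\times L$ meets $H$ trivially, we also have $|L|\leq|N:H\cap N|$. For $b\in B$ and $g\in C$, both $(b,b)$ and $(b,gbg^{-1})$ belong to $N$, so $b^{-1}gbg^{-1}\in L$. Hence $[B,C]\leq L$, and $|G:B|\,|[B,C]|\leq 2^{d(H,N)}\leq n$.
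\end{proof}

\begin{thebibliography}{99}

\bibitem{AKZ21} K. Adiprasito, D. Kazhdan, and T. Ziegler, \emph{On the Schmidt and analytic ranks for trilinear forms}, arXiv:2102.03659.

\bibitem{ALWZ21} R. Alweiss, S. Lovett, K. Wu, and J. Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. (2) \textbf{194} (2021), 795--815.

\bibitem{BL89} G. M. Bergman and H. W. Lenstra, Jr., \emph{Subgroups close to normal subgroups}, J. Algebra \textbf{127} (1989), 80--97.

\bibitem{CM22} A. Cohen and G. Moshkovitz, \emph{Structure vs.\ randomness for bilinear maps}, Discrete Anal. (2022), Paper No. 12.

\bibitem{C21} G. Conant, \emph{Quantitative structure of stable sets in arbitrary finite groups}, Proc. Amer. Math. Soc. \textbf{149} (2021), 4015--4028.

\bibitem{CPT20} G. Conant, A. Pillay, and C. Terry, \emph{A group version of stable regularity}, Math. Proc. Cambridge Philos. Soc. \textbf{168} (2020), 405--413.

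\bibitem{CT06} T. M. Cover and J. A. Thomas, \emph{Elements of information theory}, second ed., Wiley, 2006.

\bibitem{ER60} P. Erd\H{o}s and R. Rado, \emph{Intersection theorems for systems of sets}, J. London Math. Soc. \textbf{35} (1960), 85--90.

\bibitem{HR13} D. F. Holt and C. M. Roney-Dougal, \emph{Minimal and random generation of permutation and matrix groups}, J. Algebra \textbf{387} (2013), 195--214.

\bibitem{KP21} D. Kazhdan and A. Polishchuk, \emph{Almost invariant subspaces and operators}, arXiv:2107.08085.

\bibitem{L02} A. Lubotzky, \emph{The expected number of random elements to generate a finite group}, J. Algebra \textbf{257} (2002), 452--459.

\bibitem{Me85} R. Meshulam, \emph{On the maximal rank in a subspace of matrices}, Quart. J. Math. Oxford Ser. (2) \textbf{36} (1985), 225--229.

\bibitem{M02} R. G. M\"oller, \emph{Structure theory of totally disconnected locally compact groups via graphs and permutations}, Canad. J. Math. \textbf{54} (2002), 795--827.

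\bibitem{N89} P. M. Neumann, \emph{Two combinatorial problems in group theory}, Bull. London Math. Soc. \textbf{21} (1989), 456--458.

\bibitem{PR26} A. Polishchuk and J. Ryan, \emph{Almost invariant elements in modular lattices and subspaces}, arXiv:2612.00906.

\bibitem{S80} G. Schlichting, \emph{Operationen mit periodischen Stabilisatoren}, Arch. Math. (Basel) \textbf{34} (1980), 97--99.

\bibitem{Sp24} P. Spiga, \emph{Finite transitive groups having many suborbits of cardinality at most 2 and an application to the enumeration of Cayley graphs}, Canad. J. Math. \textbf{76} (2024), 345--366.

\bibitem{Wa98} F. O. Wagner, \emph{Almost invariant families}, Bull. London Math. Soc. \textbf{30} (1998), 235--240.

\bibitem{Wi94} G. Willis, \emph{The structure of totally disconnected, locally compact groups}, Math. Ann. \textbf{300} (1994), 341--363.

\end{thebibliography}

\end{document}
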